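\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Spin-current conservation in $2d$ Fermi liquids:\\ exact criterion and a sharp bound on its violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the $T^2$ relaxation rate of the spin current in an isotropic two dimensional Fermi liquid with an arbitrary Landau function. A vanishing backscattering amplitude, proposed earlier as the condition for spin-current conservation, removes only a logarithm. The remaining rate is an integral over a reflection probability that is fixed by the collisionless spin susceptibility. It vanishes if and only if the Landau parameters form a multi-soliton sequence, the simplest being $F_l^a=\sinh^2\kappa/\cosh^2\kappa l$. For $F_0^a<0$, as in $^3$He films, we derive the best possible lower bound on the rate in terms of $F_0^a$, and from it an upper bound on the spin diffusion coefficient.
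\end{abstract}
\maketitle

Landau's Fermi-liquid theory (FLT) describes the thermodynamics and the collisionless modes of interacting fermions through one function of angle \cite{Landau,BP}. In $3d$ that function does not determine the transport coefficients, because thermal collisions transfer arbitrary momenta. In $2d$, where $^3$He films provide a clean realization \cite{films}, two quasiparticles can only keep their momenta, exchange them, or collide head-on \cite{Hodges}. One consequence, still under active study, is that the odd harmonics of the charge distribution do not relax at order $T^2$ \cite{odd}.

Spin diffusion in $2d$ was found to obey $D^{-1}\propto T^2\ln(T_F/T)$ \cite{Fu}, and Miyake and Mullin expressed the coefficient through the Landau parameters \cite{MM,Li}. That coefficient is the square of a backscattering amplitude. Farinas, Bedell and Studart observed that the amplitude can vanish, either by tuning or through the Cooper logarithm. They concluded that the spin current is then conserved, and predicted ``spin-acoustic'' waves \cite{FBS}. Calculations that go beyond the logarithm have used golden-rule, RPA or $t$-matrix amplitudes for particular potentials \cite{DV,MN,Bruun}. To our knowledge the rate has not been obtained for a general Landau function, and it has not been known when it really vanishes.

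In this Letter we answer both questions. The rate is given by Eq.~(\ref{main}), all the Landau functions that make it vanish by Eq.~(\ref{soliton}), and its sharp minimum at fixed $F_0^a<0$ by Eq.~(\ref{sharp}). Equation~(\ref{Dbound}) then fixes $D$ to within 22\%.

We work within FLT, to leading order in $T/T_F$ in the normal state, and we list what this means. (A) Spin-$\frac12$ quasiparticles of energy $p^2/2m^*$ obey the linearized Boltzmann equation, with binary collisions that are invariant under spatial rotations and reflections and under spin rotations. (B) At small momentum transfer, and at a fixed angle $\theta\neq0,\pi$ between the incoming momenta, the vertex $\Gamma$ solves Landau's integral equation. These two inputs suffice for all lower bounds on rates and all upper bounds on $D$. The reverse inequalities need a third. (C) The vertex is bounded, and near $\theta=\pi$ it obeys $|\Gamma|\le{\rm const}/\ln(1/\rho)$, where $\rho$ is the largest of $|\pi-\theta|$, $T/T_F$ and $|\xi_i|/T_F$. Here the $\xi_i$ are the energies measured from the Fermi level. This is the Cooper suppression \cite{AE,Novikov} on which Ref.~\cite{FBS} also relies.

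We set $\hbar=k_B=1$, $N(0)=m^*/\pi$ and $T_F=k_F^2/2m^*$. The spin part of the dimensionless Landau function is $F(\theta)=\sum_{l=-\infty}^\infty F_le^{il\theta}$, with $F_l=F_{-l}\equiv F_l^a$. (In Ref.~\cite{FBS} our $F_l$ is written $c_lF_l^a$.) We assume $\sum_l|F_l|<\infty$ and define
\[
\alpha_l=1+F_l>0,\qquad A_l=F_l/\alpha_l,\qquad w_l=1/\alpha_l=1-A_l .
\]

A deviation $-\sigma\psi({\bf p})\,\partial n/\partial\epsilon$ from local equilibrium, with $\sigma=\pm1$, is damped according to the quadratic form of the collision integral,
\begin{equation}
Q[\psi]=\frac{\pi}{4T}\sum_{1234}|\Gamma|^2\,
n_1n_2\bar n_3\bar n_4\,\delta_{\bf p}\,\delta(\epsilon)\,|\Delta|^2 .
\label{Q}
\end{equation}
Here $\bar n=1-n$, the delta functions conserve momentum and energy, the sum includes spins, and $\Delta=\sigma_1\psi_1+\sigma_2\psi_2-\sigma_3\psi_3-\sigma_4\psi_4$. For $\psi=(p_x+ip_y)^l$ we define
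\[
\gamma_l=Q[\psi]\Big/\sum_{{\bf p}\sigma}(-\partial n/\partial\epsilon)|\psi|^2 .
\]
The $l$th harmonic of the spin distribution starts to decay at the rate $\alpha_l\gamma_l$, and $l=1$ is the spin current.

At fixed $\theta\ne0,\pi$ we can label the outgoing pair so that ${\bf p}_3={\bf p}_1+{\bf q}$ with $q\sim T/v_F$. The other labeling contributes a factor 2. The energy transfer is $\omega=v_Fq\cos\varphi_1=v_Fq\cos\varphi_2$, with angles measured from ${\bf q}$. The two particles therefore sit at $\pm\varphi$, and we may take
\[
\varphi=\theta/2,\qquad s\equiv\omega/v_Fq=\cos\varphi .
\]
Thus the vertex is static only at $\theta=\pi$. In general $N(0)\Gamma={\cal A}^s+{\cal A}\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$, where \cite{Landau,BP}
\begin{multline}
{\cal A}(\varphi,\varphi')=F(\varphi-\varphi')\\
+\int\frac{d\varphi''}{2\pi}\,
\frac{F(\varphi-\varphi'')\cos\varphi''}{s+i0-\cos\varphi''}\,
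{\cal A}(\varphi'',\varphi') .
\label{BS}
\end{multline}
The dependence on $s$ is known to matter for the specific heat in $3d$ \cite{PC} and for the self-energy in $2d$ \cite{CMGG}.

Only the two spin-exchange processes, $\uparrow\downarrow\to\downarrow\uparrow$ and its reverse, have $\Delta\neq0$ at leading order \cite{MM,MN}. For them $N(0)\Gamma=2{\cal A}$ and $|\Delta|^2=16k_F^{2l}\sin^2l\varphi$. The energy delta function removes the angle of ${\bf p}_3$, with Jacobian $2T_F(\sin^2\theta+B)^{1/2}$ and $B=(\xi_3\xi_4-\xi_1\xi_2)/T_F^2$ \cite{Hodges}. The three remaining energy integrals give $2\pi^2T^3/3$. Hence
\begin{equation}
\gamma_l=\frac{4\pi T^2}{3T_F}\int_0^\pi\frac{d\theta}{\sin\theta}\,
|{\cal A}(-\varphi,\varphi)|^2\sin^2l\varphi .
\label{gl}
\end{equation}

This derivation holds for $\eta<\theta<\pi-\eta$, with $T\to0$ before $\eta\to0$. The omitted collisions contribute nonnegative terms to $Q$, so Eq.~(\ref{gl}) is always a lower bound. Under (C) it is an equality. Indeed, for $\theta<\eta$ all four momenta are close, so $|\Delta|^2/k_F^{2l}=O(\theta^2+T^2/T_F^2)$ and the contribution to $\gamma_lT_F/T^2$ is $O(\eta^2)$. For $\theta>\pi-\eta$ the contribution is at most a constant times $\int_0^\eta d\rho/(\rho\ln^2\rho)+\ln^{-2}(T_F/T)$. Both vanish in the stated limit.

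To evaluate ${\cal A}$ we pass to circular harmonics, in which $\cos\varphi$ becomes the hopping operator $(Xu)_l=(u_{l+1}+u_{l-1})/2$. This chain picture has been used to find collective modes \cite{KM,KS}. We will see that it also solves the collision problem. Multiplying Eq.~(\ref{BS}) by $(1+F)^{-1}$ gives
\[
{\cal A}=A+sAG_0{\cal A},\qquad (G_0)_{lm}=\frac{z^{|l-m|}}{i\sin\varphi},
\]
where $A={\rm diag}(A_l)$, $G_0=(s+i0-X)^{-1}$ and $z=e^{-i\varphi}$. So $s{\cal A}$ is the $t$-matrix of the potential $sA_l$. With $e_l=z^l$, the wave $u=e+sG_0{\cal A}e$ solves
\begin{equation}
u_{l+1}+u_{l-1}=2sw_lu_l ,
\label{chain}
\end{equation}
which is the collisionless kinetic equation for the spin channel. The wave behaves as $tz^l$ for $l\to+\infty$ and as $z^l+rz^{-l}$ for $l\to-\infty$, and the form of $G_0$ shows that
\begin{equation}
r=-i\cot\varphi\;{\cal A}(-\varphi,\varphi).
\label{refl}
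\end{equation}
The spin-exchange amplitude is therefore a reflection coefficient. In particular $|{\cal A}|\le\tan(\theta/2)$, whatever the strength of the interaction.

The reflection can be read from the spin susceptibility. Write $s=(z+z^{-1})/2$ with $|z|\le1$, and let $f_l$ be the solution of Eq.~(\ref{chain}) with $f_l\sim z^l$ as $l\to+\infty$. For summable $A_l$ it exists and is continuous in $z\ne0,\pm1$ \cite{Teschl}. With $d=f_{-1}-f_1$, the Green's function at the origin is
\begin{equation}
g(s)=(sw-X)^{-1}_{00}=\frac{2f_0}{d}=\frac1{sw_0-f_1/f_0}.
\label{g}
\end{equation}
For $-1<s<1$, the constancy of ${\rm Im}(f_l^*f_{l+1})$ gives ${\rm Im}\,g^{-1}=\sin\varphi/|f_0|^2>0$. We can thus define a continuous phase by
\[
g(s+i0)=-i|g|e^{i\delta(s)},\qquad|\delta|<\pi/2 .
\]
Since $w_l=w_{-l}$, the scattering solution satisfies $tf_l=f^*_{-l}+rf_{-l}$. Setting $l=0$ gives $t-r=f_0^*/f_0$. Subtracting the equations for $l=\pm1$ gives $t+r=-d^*/d$. It follows that
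\[
|r|=|{\rm Re}\,g|/|g|=|\sin\delta| .
\]

A Zeeman field $h$ adds the source $-sw_0h\delta_{l0}$ to $(sw-X)u=0$, and the magnetization is $N(0)w_0(u_0+h)$. The collisionless susceptibility is therefore $\chi(s)=\chi(0)[1-sw_0g(s)]$, with $\chi(0)=N(0)/\alpha_0$. Inserting Eq.~(\ref{refl}) in Eq.~(\ref{gl}), we arrive at
\begin{equation}
\begin{gathered}
\gamma_1=\frac{4\pi T^2}{3T_F}\,R,\qquad
R=\int_0^1ds\,\frac{1-s^2}{s^3}\,\sin^2\delta(s),\\
\tan\delta(s)=\frac{\chi(0)-{\rm Re}\,\chi(s)}{{\rm Im}\,\chi(s)} .
\end{gathered}
\label{main}
\end{equation}
For $\gamma_l$ the factor $1-s^2$ is replaced by $\sin^2l\varphi$.

As $s\to0$, $r\simeq-is\sum_l(-1)^lA_l$. If this sum is nonzero, $R$ diverges, and cutting it off at $s\sim T/T_F$ returns the $T^2\ln T$ law of Ref.~\cite{MM}. The condition of Ref.~\cite{FBS} is $\sum_l(-1)^lA_l=0$. It sets the slope of $r$ to zero at one point, whereas $R=0$ requires $r$ to vanish throughout the continuum.

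Consider the example of Ref.~\cite{FBS} that keeps only $F_0$ and $F_1$. Then $f_1=z$ and $f_0=z(2sw_1-z)$, and Eq.~(\ref{g}) gives
\[
\tan\delta=-\frac{s\,(A_0-2A_1+bs^2)}{\sqrt{1-s^2}},\qquad b=4A_1w_0w_1 .
\]
On the line $A_0=2A_1$, where conservation was predicted,
\[
R=\frac{b^2}2\int_0^1\frac{x(1-x)\,dx}{1-x+b^2x^3}.
\]
This is positive unless $F_0=F_1=0$.

To see what does make $R$ vanish, we need a sum rule. We have $g=\alpha_0(s-J)^{-1}_{00}$, where $J=\alpha^{1/2}X\alpha^{1/2}$ is symmetric and $J-X$ is compact. So $g$ is odd, $g\sim\alpha_0/s$ at infinity, and ${\rm Im}\,g<0$ in the upper half plane. For $s>1$ it has only simple poles and zeros, which alternate starting with a pole. We call them $s_1>s_2>\dots>1$, and their number $N$ may be infinite. The $s_jv_F$ are the velocities of the spin zero-sound modes: the poles ($d=0$) are even in $l$ and the zeros ($f_0=0$) are odd. If $N$ is odd we put $s_{N+1}=1$.

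The function $\ln[g\sqrt{s^2-1}/\alpha_0]$ vanishes at infinity and has a bounded imaginary part. On the positive axis that imaginary part is $\delta$ for $s<1$, is $-\pi$ on the intervals $(s_{2k},s_{2k-1})$, and is zero elsewhere. Its dispersion relation, a standard tool of spectral theory \cite{GS,Teschl}, reads
\begin{multline}
g(s)=\frac{\alpha_0}{\sqrt{s^2-1}}
\prod_k\frac{s^2-s_{2k}^2}{s^2-s_{2k-1}^2}\\
\times\exp\left[\frac2\pi\int_0^1\frac{x\,\delta(x)\,dx}{x^2-s^2}\right].
\label{disp}
\end{multline}
The potential $sA_l$ vanishes at $s=0$. Hence $g(i0)=-i$ and $\delta=O(s)$ for every Landau function. Letting $s\to i0$ in Eq.~(\ref{disp}) yields
\begin{equation}
\ln\alpha_0=2\sum_k\ln\frac{s_{2k-1}}{s_{2k}}
-\frac2\pi\int_0^1\delta(s)\,\frac{ds}{s}.
\label{sum}
\end{equation}

Now suppose that $R=0$, so that $\delta\equiv0$. Equations~(\ref{disp}) and (\ref{sum}) then determine $g$ from the $s_j$ alone. In turn $g$ determines every $w_l$, through the continued fraction generated by Eq.~(\ref{g}) and $f_l/f_{l-1}=1/(2sw_l-f_{l+1}/f_l)$. There is thus at most one such Landau function for each set $s_j=\cosh\kappa_j$. We claim that there is exactly one, namely
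\begin{equation}
\begin{gathered}
1+F_l=\frac{\tau_{l-1}\tau_{l+1}}{\tau_l^2},\\
\tau_l=\sum_{\varepsilon_j=\pm1}e^{\,l\sum_j\varepsilon_j\kappa_j}
\prod_{i<j}\sinh|\varepsilon_i\kappa_i-\varepsilon_j\kappa_j| .
\end{gathered}
\label{soliton}
\end{equation}
These are reflection-symmetric $N$-soliton profiles of the Kac--van Moerbeke lattice \cite{KvM,Teschl}. We verify the claim with a discrete form of the Darboux--Crum method \cite{Crum}.

Let $y_l=y_{-l}>0$ solve Eq.~(\ref{chain}) at $s=s_0>1$, and let $u$ be any solution at $s$. By Eq.~(\ref{chain}) the following three expressions agree:
\begin{align*}
\tilde u_l&=\alpha_l\,(u_{l+1}y_{l-1}-u_{l-1}y_{l+1})/2y_l\\
&=su_l\,y_{l-1}/y_l-s_0u_{l-1}\\
&=s_0u_{l+1}-su_l\,y_{l+1}/y_l .
\end{align*}
Add the second at $l+1$ to the third at $l-1$. The result is Eq.~(\ref{chain}) for $\tilde u$, with $\tilde\alpha_l=\alpha_l\,y_{l-1}y_{l+1}/y_l^2$. The map sends $f$ to a solution that decays for $|z|<1$. Using $y_{\pm1}=s_0w_0y_0$, we find $\tilde f_0=-s_0d/2$ and $\tilde d=2f_0(s_0^2-s^2)/s_0$. Therefore
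\begin{equation}
\tilde g(s)=\frac{s_0^2}{(s^2-s_0^2)\,g(s)} .
\label{darboux}
\end{equation}
Start from the free value $g=(s^2-1)^{-1/2}$ and apply this step with $s_0=s_N,\dots,s_1$. The outcome is precisely Eq.~(\ref{disp}) with $\delta=0$.

It remains to exhibit the positive solutions $y$. For this step, relabel the $\kappa_j$ in increasing order. Let $\zeta_j(l)$ be $\cosh\kappa_jl$ for odd $j$ and $\sinh\kappa_jl$ for even $j$, and put
\[
C_l[\zeta_1,\dots,\zeta_n]=\det[\zeta_j(l+2k-n-1)]_{j,k=1}^n .
\]
Expanding each row in exponentials gives a sum of Vandermonde determinants. Their signs $\prod_j\varepsilon_j^{j-1}$ cancel those from the $\sinh$ rows. So $C_l$ is a positive multiple of the $n$-soliton $\tau_l$, which is positive and even in $l$. With $Z=(\zeta_1,\dots,\zeta_n)$ and $\zeta=\zeta_{n+1}$, Jacobi's identity for minors reads
\begin{multline*}
C_l[Z,\zeta,u]\,C_l[Z]=C_{l-1}[Z,\zeta]\,C_{l+1}[Z,u]\\
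-C_{l+1}[Z,\zeta]\,C_{l-1}[Z,u].
\end{multline*}
Suppose that, for every free solution $u$, the ratio $C[Z,u]/C[Z]$ solves the $n$-soliton chain. This is trivial for $n=0$. Then $y=C[Z,\zeta]/C[Z]$ is a positive even solution, and it produces the $(n+1)$-soliton $\tilde\alpha_l$. By the identity, the transform of $C[Z,u]/C[Z]$ is $C[Z,\zeta,u]/2C[Z,\zeta]$. This closes the induction.

For $N=\infty$, $g$ is the limit of the finite products, so each $F_l$ is the limit of Eq.~(\ref{soliton}). The limit is summable exactly when $\sum_j\kappa_j<\infty$. Sufficiency follows from Fatou's lemma and the telescoping sum $\sum_l\ln\alpha_l=2\sum_j\kappa_j$, valid at finite $N$. Necessity follows from the bound $\sum_j(s_j^2-1)^{1/2}\le{\rm const}\sum_l|J_{l,l+1}-\frac12|$ of Ref.~\cite{HS}.

We conclude that {\it the $T^2$ relaxation rate of the spin current vanishes if and only if the $F_l^a$ have the form (\ref{soliton})}. The case $N=0$ is $F^a\equiv0$, and $N=1$ gives
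\begin{equation}
F_l^a=\frac{\sinh^2\kappa}{\cosh^2\kappa l},\qquad s_1=\sqrt{1+F_0^a}.
\label{one}
\end{equation}
For $1\le N<\infty$ the Cauchy--Schwarz inequality gives $\tau_{l-1}\tau_{l+1}>\tau_l^2$, so all $F_l^a$ are positive. For $N=\infty$ they are nonnegative. A single negative $F_l^a$ therefore forbids conservation. So does any nontrivial truncation to finitely many harmonics, because $g$ is then rational in $z$ and $N$ is finite. Had we used the static amplitude in Eq.~(\ref{gl}), we would have found only $F^a\equiv0$.

Both $^3$He films \cite{films} and the dilute repulsive gas \cite{ERZ} have $F_0^a<0$, that is, a Wilson ratio $W=1/\alpha_0>1$. We now ask how small $R$ can be in this case. The first term on the right of Eq.~(\ref{sum}) is nonnegative. In the variable $Y=(1-s^2)/s^2$ we thus have
\begin{equation}
\frac1\pi\int_0^\infty\frac{\delta\,dY}{1+Y}\ge\ln W,\qquad
R=\frac12\int_0^\infty\frac{Y\sin^2\delta\,dY}{1+Y}.
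\label{var}
\end{equation}
For $\Lambda>0$, minimize $Y\sin^2\delta-\Lambda\delta$ over $|\delta|\le\pi/2$ at each $Y$. Comparing the interior minimum with the end point gives the minimizer
\[
\delta_\Lambda(Y)=
\begin{cases}
\pi/2, & Y<\Lambda/c_*,\\
\frac12\arcsin(\Lambda/Y), & Y>\Lambda/c_* .
\end{cases}
\]
Here $c_*=\sin2u_*\simeq0.725$, where $u_*$ is the root of $\tan u_*=2u_*$ in $(0,\pi/2)$.

The first integral in Eq.~(\ref{var}), evaluated on $\delta_\Lambda$, increases continuously from $0$ to $\infty$ with $\Lambda$. Choose $\Lambda$ so that it equals $\ln W$. Then $R[\delta]-R[\delta_\Lambda]\ge\frac\Lambda2\int(\delta-\delta_\Lambda)\,dY/(1+Y)\ge0$, and so
\begin{equation}
R\ge R_{\min}(W)\equiv\frac12\int_0^\infty\frac{Y\sin^2\delta_\Lambda}{1+Y}\,dY>0 ,
\label{sharp}
\end{equation}
whatever the values of the other Landau parameters.

A weaker but elementary bound follows from $\sin^2\delta\ge(2\delta/\pi)^2$. The same argument then selects $2\delta/\pi=\min(1,\mu/Y)$ and gives
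\begin{equation}
\begin{gathered}
2R\ge\mu-\ln(1+\mu)+\mu^2\ln(1+1/\mu),\\
2\ln W=\ln(1+\mu)+\mu\ln(1+1/\mu).
\end{gathered}
\label{elem}
\end{equation}
At large $W$ this bound on $R$ grows as $W^2/e$.

Equation~(\ref{sharp}) cannot be improved. To show this, approximate $\delta_\Lambda$ by a smooth $\delta(s)$ with $0\le\delta<\pi/2$ that vanishes near $s=0$ and $s=1$. By starting from a slightly larger $\Lambda$ and scaling $\delta$ down, we can have equality in the first relation of Eq.~(\ref{var}), with $R$ as close to $R_{\min}$ as we wish.

Insert this $\delta$ in the right side of Eq.~(\ref{disp}), omitting $\alpha_0$ and the product. The result is the Stieltjes transform of an even probability measure on $[-1,1]$, whose density with respect to $\varphi=\arccos s$ is smooth and strictly positive on the circle. For such a measure the recurrence coefficients $b_l$ of the orthonormal polynomials approach $\frac12$ faster than any power of $l$. This is Baxter's theorem combined with the Geronimus relations \cite{Simon}. Define
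\[
\alpha_l=\prod_{k\ge0}\frac{b_{l+2k}^2}{b_{l+2k+1}^2}\quad(l\ge1),
\qquad\alpha_0=\frac{2b_0^2}{\alpha_1}.
\]
These parameters are positive, the $F_l$ are summable, and the even part of $J$ has hopping elements $b_l$. This liquid therefore has the chosen phase and no zero sound, and Eq.~(\ref{sum}) gives $\alpha_0=1/W$. Thus $R_{\min}(W)$ is the exact infimum. For $F_0^a\ge0$ the infimum is zero, and it is attained by Eq.~(\ref{one}).

Experiments measure $D$, which depends also on how the distribution adjusts in energy. The variational principle is
\[
D=\frac{\alpha_0}{N(0)}\sup_\psi\Big\{2\sum_{{\bf p}\sigma}
\Big(-\frac{\partial n}{\partial\epsilon}\Big)v_x\psi-Q[\psi]\Big\}.
\]
Taking $\psi\propto p_x$ gives $D\ge\alpha_0v_F^2/2\gamma_1$. For an upper bound we may discard the collisions near $\theta=0,\pi$, since this can only lower $Q$. We write $\psi$ as the first angular harmonic times a function of $x=\xi/T$. Even and odd functions decouple at leading order, and the driving term is even.

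We use the eigenfunctions of Refs.~\cite{Sykes,JSW}. Let $\langle\cdot\rangle$ be the average with weight $n_1n_2\bar n_3\bar n_4\,\delta(x_1+x_2-x_3-x_4)$. The even functions have a basis $h_\nu$, $\nu=1,3,5,\dots$, with $h_1=1$, for which $\langle h_\nu(x_i)h_{\nu'}(x_j)\rangle$ equals $\delta_{\nu\nu'}$ if $i=j$ and $\lambda_\nu\delta_{\nu\nu'}$ otherwise. The eigenvalues and the overlaps with the driving term are
\[
\lambda_\nu=\frac2{\nu(\nu+1)},\qquad
\beta_\nu\equiv\Big[\!\int h_\nu\frac{dn}{dx}dx\Big]^2
=\frac{4(2\nu+1)}{3\nu^2(\nu+1)^2}.
\]

The form $Q$ is diagonal in this basis. Spin exchange has $|N(0)\Gamma|^2=4|{\cal A}|^2$ and $\langle|\Delta|^2\rangle=4(1-\lambda_\nu)+16\lambda_\nu\sin^2\varphi$. The processes without spin exchange have total weight $|{\cal A}^s+{\cal A}|^2+|{\cal A}^s-{\cal A}|^2\ge2|{\cal A}|^2$ and $\langle|\Delta|^2\rangle=4(1-\lambda_\nu)$. The sum is at least
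\[
64|{\cal A}|^2\left[\lambda_\nu\sin^2\varphi+\tfrac38(1-\lambda_\nu)\right],
\]
which is at least $(3+5\lambda_\nu)/8$ times its value for $\nu=1$. The supremum thus exceeds the $\nu=1$ result by no more than the factor $\sum_\nu8\beta_\nu/(3+5\lambda_\nu)$. We sum $\nu=1,3,5$ explicitly and bound the rest using $\sum_\nu\beta_\nu=\pi^2/9$. The factor is less than $1.22$, and so, as $T\to0$,
\begin{equation}
D_0\le D\le1.22\,D_0,\qquad
D_0=\frac{3\alpha_0}{4\pi m^*R}\Big(\frac{T_F}T\Big)^2 .
\label{Dbound}
\end{equation}
Together with Eq.~(\ref{sharp}), this bounds $D$ from above by thermodynamic data alone. For example, at $F_0^a=-3/4$ Eq.~(\ref{elem}) gives $\mu>5.39$ and $R>4.2$. Hence $D<0.018\,(\hbar/m^*)(T_F/T)^2$.

We finally turn to spin waves. The ``spin-viscous'' regime of Ref.~\cite{FBS} needs $\gamma_1\ll\gamma_2$, and assumption (A) alone excludes this. Treat momenta as complex numbers and write $p_{1,2}=P\pm k$ and $p_{3,4}=P\pm k'$, with $|k|=|k'|$. Put $q_\pm=|k\pm k'|$, so that $q_+^2+q_-^2=4|k|^2$. Let $M$ be the amplitude for $1{\uparrow}\,2{\downarrow}\to3{\uparrow}\,4{\downarrow}$, and $M'$ the same with ${\bf p}_3\leftrightarrow{\bf p}_4$. Spin-rotation invariance makes the parallel-spin amplitude $M-M'$. With a common positive weight understood,
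\begin{align*}
Q[p]&=\textstyle\sum8|M|^2q_-^2,\\
Q[p^2]&=\textstyle\sum\left(32|P|^2|M|^2q_-^2+4|M-M'|^2q_-^2q_+^2\right).
\end{align*}
The Cauchy--Schwarz inequality gives
\[
|M-M'|^2q_-^2q_+^2\le4|k|^2\left(|M|^2q_-^2+|M'|^2q_+^2\right),
\]
and the last two terms have equal sums. So $Q[p^2]\le\sum32(|P|^2+|k|^2)|M|^2q_-^2$. For degenerate quasiparticles $|P|^2+|k|^2=k_F^2$, and we obtain $\gamma_2\le4\gamma_1$, with head-on collisions included. The expression for $Q[p]$ also shows that $\gamma_1$ is strictly zero only if there are no collisions at all. Conservation in an interacting liquid can only mean that a leading order is absent.

Spin waves do survive collisions in the regimes (\ref{soliton}), for a different reason. There $r\equiv0$, so every $\gamma_l$ is $o(T^2)$, although the quasiparticles still scatter at order $T^2$ through ${\cal A}^s$. The collision operator is nonnegative, so at this order it annihilates all rigid spin deformations of the Fermi surface. The zero-field modes with velocities $s_jv_F$ then solve the kinetic equation at order $T^2$ whether their frequency $\omega\ll T$ is above or below the quasiparticle collision rate. For one soliton the velocity is $v_F\sqrt{1+F_0^a}$.

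In summary, the $T^2$ relaxation rate of the spin current in a $2d$ Fermi liquid is fixed by the collisionless spin response, and it vanishes exactly when ${\rm Re}\,\chi$ is flat across the particle-hole continuum. This happens for the soliton Landau functions and for no others. We have not shown that a microscopic Hamiltonian realizes them, nor computed the $o(T^2)$ rate that remains. For $^3$He films the prediction is direct: at low temperature $DT^2$ must stay below a value set by the measured effective mass and susceptibility, at every coverage at which $F_0^a<0$.

\end{document}
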